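\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{Int}}
\newcommand{\bm}{\partial M}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Optimal volume growth rigidity and flexibility]{Optimal volume growth rigidity and flexibility for manifolds with boundary under a lower weighted Ricci curvature bound}
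\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20; Secondary 53C21, 53C24}
\keywords{Manifold with boundary; Weighted Ricci curvature; Volume growth; Splitting theorem}

\begin{document}

\begin{abstract}
Sakurai proved that a complete weighted $n$-manifold with compact boundary, non-negative $N$-weighted Ricci curvature and non-negative weighted mean curvature splits if $N\leq 1$ and the neighborhoods of the boundary have the maximal, linear, volume growth. He left the case $1<N<n$ open. We find the optimal form of this theorem for every $N<n$. For $N<1$, a manifold that does not split has volume growth $O(r^{N})$ if $N>0$, volume growth $O(\log r)$ if $N=0$, and finite volume if $N<0$. These bounds are sharp, and nothing is assumed on the growth of the weight. For $N=1$, Sakurai's threshold is optimal. For $1<N<n$, there is no rigidity in any dimension: the distance and the measure of every complete weighted manifold can be approximated, within its conformal class, by those of weighted manifolds whose curvatures are as large as one wishes. This answers questions of Sakurai and of Wylie.
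\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n\geq 2$, and let $f$ be a smooth function on $M$. For $N\in(-\infty,n)$, the \textit{$N$-weighted Ricci curvature} is the tensor
\[
\ric^{N}_{f}:=\ric_{g}+\Hess f+\frac{df\otimes df}{n-N}.
\]
A lower bound for it becomes weaker as $N$ increases. Wylie \cite{W} extended the Cheeger--Gromoll splitting theorem to $N\leq 1$, for $f$ bounded from above, and asked whether a warped product splitting persists for $N\in(1,n)$. For manifolds with boundary and $N\leq 1$, Sakurai \cite{Sa2} obtained a volume growth rigidity theorem, a splitting theorem and an eigenvalue rigidity theorem, and he raised the same question for each of them.

The purpose of this paper is to determine, for each $N<n$, how much volume growth forces a splitting. For $N<1$, much less is needed than was assumed in \cite{Sa2}. For $N\in(1,n)$, the curvature bounds impose no restriction on the topology or on the large scale geometry.

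\subsection{Setting}\label{sec:setting}
Unless otherwise stated, $M$ is an $n$-dimensional connected complete Riemannian manifold with non-empty smooth boundary $\bm$. We write $d$ for its distance, and put
\[
\rho:=d(\cdot,\bm),\qquad m_{f}:=e^{-f}\vol_{g},\qquad m_{f,\bm}:=e^{-f}\vol_{\bm}.
\]
For $x\in\bm$, let $\nu_{x}$ be the inner unit normal, and let $\gamma_{x}$ be the geodesic with $\gamma_{x}'(0)=\nu_{x}$. The \textit{weighted mean curvature} is $H_{f}:=H+df(\nu)$, where the mean curvature $H$ of the boundary of the Euclidean unit ball is $n-1$. Put
\[
\tau(x):=\sup\{t>0\mid \rho(\gamma_{x}(t))=t\},\qquad F_{x}(t):=e^{\frac{f(\gamma_{x}(t))-f(x)}{n-1}}.
\]
As in \cite{Sa2}, numbers $\kappa,\lambda\in\R$ satisfy the \textit{subharmonic-condition} if
\[
\lambda+\kappa\int_{0}^{t}F_{x}^{2}(s)\,ds\geq 0\qquad\text{for all $x\in\bm$ and $t\in(0,\tau(x))$}.
\]
The basic case is $\kappa=\lambda=0$. If $\tau\equiv\infty$, then $[0,\infty)\times_{F}\bm$ denotes $[0,\infty)\times\bm$ with the twisted product metric $dt^{2}+F_{x}^{2}(t)g_{\bm}$. For $A\subset\bm$, we consider the tubes
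\[
T_{r}(A):=\{\gamma_{x}(t)\mid x\in A,\ 0\leq t\leq\min\{r,\tau(x)\}\},\qquad T(A):=\bigcup_{r>0}T_{r}(A).
\]
Thus $T_{r}(\bm)$ is the neighborhood $B_{r}(\bm):=\{\rho\leq r\}$, and $T(\bm)=M$.

\subsection{Volume growth rigidity}
Suppose that $\bm$ is compact, that $N\leq 1$, and that $\ric^{N}_{f}\geq\kappa$ and $H_{f}\geq\lambda$, where $\kappa,\lambda$ satisfy the subharmonic-condition. Theorem 1.1 in \cite{Sa2} says that if
\begin{equation}\label{eq:Sakurai}
\liminf_{r\to\infty}\frac{m_{f}(B_{r}(\bm))}{r}\geq m_{f,\bm}(\bm),
\end{equation}
then $M$ is isometric to $[0,\infty)\times_{F}\bm$, and to the direct product if $N<1$.

For $N<1$, define
\[
V_{N}(r):=\int_{0}^{r}(1+t)^{N-1}\,dt .
\]
This function grows like $r^{N}$ if $0<N<1$, grows like $\log r$ if $N=0$, and is bounded if $N<0$. Our first result is the following:

\begin{thm}\label{thm:gap}
Let $M$ be a connected complete Riemannian manifold with boundary, and let $f\in C^{\infty}(M)$. Let $N\in(-\infty,1)$, and suppose $\ric^{N}_{f}\geq\kappa$ and $H_{f}\geq\lambda$, where $\kappa,\lambda$ satisfy the subharmonic-condition. If some compact set $A\subset\bm$ satisfies
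\begin{equation}\label{eq:gap}
\limsup_{r\to\infty}\frac{m_{f}(T_{r}(A))}{V_{N}(r)}=\infty,
\end{equation}
then $M$ is isometric to the direct product $[0,\infty)\times\bm$, and $f\circ\gamma_{x}$ is constant for every $x\in\bm$.

In particular, if $\bm$ is compact, then either $M$ is such a product, or
\[
m_{f}(B_{r}(\bm))=O(V_{N}(r))\qquad\text{as }r\to\infty.
\]
\end{thm}

If $\kappa\geq 0$ and $\lambda>0$, then the bound $O(V_{N}(r))$ is contained in the Heintze--Karcher inequality of Milman \cite{M}. The difficulty lies in the case $\lambda=0$, where the weighted volume element may decay along some of the $\gamma_{x}$ and stay constant along others. The splitting theorems for rays in \cite{Sa2}, \cite{Sa3}, \cite{KS} do not apply there, since they require an upper bound for $f$.

\begin{rem}
Theorem \ref{thm:gap} is optimal for all $n\geq 2$ and $N<1$: the right hand side of \eqref{eq:gap} cannot be replaced with any finite multiple of $m_{f,\bm}(A)$ (Example \ref{ex:cone}). For $N=1$, not even the constant in \eqref{eq:Sakurai} can be lowered (Example \ref{ex:one}).
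\end{rem}

Later versions of the rigidity theorem use the measures $m_{\beta f}=e^{-\beta f}\vol_{g}$. For these, no growth rate is needed at all, and $N=1$ is allowed. Put
\[
c_{N}:=\frac{1-N}{n-N}.
\]

\begin{thm}\label{thm:infinite}
Let $M$ and $f$ be as in Theorem \ref{thm:gap}. Let $N\in(-\infty,1]$, and suppose $\ric^{N}_{f}\geq\kappa$ and $H_{f}\geq\lambda$, where $\kappa,\lambda$ satisfy the subharmonic-condition. Let
\[
\beta=\frac{n+1-2\sigma}{n-1},\qquad\text{where $\sigma=0$ or $\sigma^{2}<n\,c_{N}$}.
\]
If $m_{\beta f}(T(A))=\infty$ for some compact set $A\subset\bm$, then $M$ is isometric to $[0,\infty)\times_{F}\bm$. If moreover $N<1$, then $f\circ\gamma_{x}$ is constant for every $x\in\bm$.
\end{thm}

For compact $\bm$ and $\kappa=\lambda=0$, Sakurai \cite[Section 7]{Sa3} (for $\sigma=0$) and Kuwae and Sakurai \cite[Theorem 6.8]{KS} (for $\sigma^{2}<c_{N}$) reached this conclusion assuming that $m_{\beta f}$ has the maximal linear growth with respect to a reparametrized distance from $\bm$. Those papers also treat curvature bounds that depend on $f$, which we do not consider.

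\subsection{Flexibility}
In the remaining range of $N$, we prove the following approximation theorem. A tilde indicates that a quantity is computed from $\tilde g$ and $\tilde f$.

\begin{thm}\label{thm:flex}
For $n\geq 2$ and $N\in(1,n)$, there is a constant $C=C(n,N)$ with the following property. Let $(M,g)$ be an $n$-dimensional connected complete Riemannian manifold, with or without boundary. Let $f:M\to\R$ be smooth, let $K:M\to\R$ be continuous, and let $\epsilon>0$. Then there are smooth functions $w$ and $\tilde f$ with $|w|+|\tilde f-f|\leq C$ such that the complete metric $\tilde g:=e^{2w}g$ and the weight $\tilde f$ satisfy:
\begin{enumerate}
\item $\widetilde{\ric}{}^{N}_{\tilde f}\geq K\tilde g$ on $M$, and $\tilde H_{\tilde f}\geq K$ on $\bm$;
\item $|\tilde d-d|\leq\epsilon$ on $M\times M$;
\item the total variation of $\tilde m_{\tilde f}-m_{f}$ on $M$ is at most $\epsilon$;
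\item if $\bm$ is compact, then $\tilde m_{\tilde f,\bm}(\bm)=m_{f,\bm}(\bm)$.
\end{enumerate}
\end{thm}

For $p\in(1,\infty)$, let $\mu_{f,1,p}(M)$ be the infimum of $\int|\nabla\psi|^{p}\,dm_{f}/\int|\psi|^{p}\,dm_{f}$ over all non-zero $\psi\in C^{\infty}_{c}(\inte M)$.

\begin{cor}\label{cor:counter}
Let $n\geq 2$ and $N\in(1,n)$.
\begin{enumerate}
\item For every $\Theta\in(0,\infty)$, there are a complete $n$-manifold $M$ with two ends and compact connected boundary, and a bounded weight $f$, such that $\ric^{N}_{f}\geq 1$, $H_{f}\geq 1$, $\tau(x)=\infty$ for some $x\in\bm$, and
\[
\lim_{r\to\infty}\frac{m_{f}(B_{r}(\bm))}{r}=\Theta\,m_{f,\bm}(\bm).
\]
It is not homeomorphic to $[0,\infty)\times\bm$.
\item Let $p\in(1,\infty)$. Every compact connected $n$-manifold with boundary carries pairs $(g,f)$ with $\ric^{N}_{f}\geq 1$, $H_{f}\geq 1$ and $\sup\rho\leq 1$ for which $\mu_{f,1,p}(M)$ is arbitrarily small.
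\item Every connected $n$-manifold without boundary carries a complete metric and a bounded weight with $\ric^{N}_{f}\geq 1$. In particular, such a space can contain a line without being homeomorphic to a product with $\R$.
\end{enumerate}
\end{cor}

Hence none of Theorems 1.1, 1.3 and 1.5 in \cite{Sa2}, nor Wylie's splitting theorem, extends to any $N\in(1,n)$ in any dimension.

Theorem \ref{thm:flex} is modeled on Lohkamp's theorems on negative Ricci curvature \cite{L1}, \cite{L2}. We follow his scheme of constructing a compactly supported deformation of $\R^{n}$ and distributing it along a fine net. The spreading of positivity by a small conformal change goes back to Aubin and Ehrlich (see \cite{E}).

\begin{rem}
For $n\geq 3$, particular failures of rigidity for $N>1$ can be read off from earlier work. Wylie's warped products over small spheres \cite[Section 2]{W} have $\ric^{N}_{f}>0$ wherever $df\neq 0$, and so they can be perturbed. Also, formula \eqref{eq:conformal} below relates $N=1$ to spectral Ricci bounds with the coefficient $(n-1)/(n-2)$; see Sun, Wang and Zhu \cite{SWZ}. Above that coefficient one has the connected sums of Antonelli and Xu and the examples of Antonelli, Li and Sweeney; see \cite{ALS}. In Theorem \ref{thm:flex}, the manifold, the conformal class, and the distance and measure to be approximated are arbitrary, and $n=2$ is included. We do not claim that $w$ or $\tilde f-f$ can be made uniformly small.
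\end{rem}

\subsection{Organization}
Section \ref{sec:pre} collects standard formulas. Section \ref{sec:lap} contains the Laplacian comparisons, of which Proposition \ref{prop:key} is the main one. Theorems \ref{thm:gap} and \ref{thm:infinite} are proved in Section \ref{sec:vol}. Section \ref{sec:flex}, which does not depend on Sections \ref{sec:lap} and \ref{sec:vol}, is devoted to Theorem \ref{thm:flex} and Corollary \ref{cor:counter}.

\section{Preliminaries}\label{sec:pre}
We put
\[
L_{f}:=\tr\Hess-g(\nabla f,\nabla\,\cdot\,),\qquad u:=e^{\frac{f}{n-1}}.
\]
The operator $L_{f}$ is symmetric with respect to $m_{f}$. It is $-\Delta_{f}$ in the notation of \cite{Sa2}.

\subsection{Cut locus for the boundary}
The following facts can be found in \cite{Sa1} and \cite[Section 2]{Sa2}. Closed bounded subsets of $M$ are compact. The function $\tau:\bm\to(0,\infty]$ is continuous. The points $\gamma_{x}(\tau(x))$ with $\tau(x)<\infty$ form a closed null set, and $(t,x)\mapsto\gamma_{x}(t)$ is a diffeomorphism from $\{0\leq t<\tau(x)\}$ onto its complement. In these coordinates, we write
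\[
dm_{f}=\theta_{f}(t,x)\,dt\,d\vol_{\bm},\qquad h_{x}(t):=-\partial_{t}\log\theta_{f}(t,x).
\]
Then $h_{x}(t)=-L_{f}\rho(\gamma_{x}(t))$, $h_{x}(0)=H_{f}(x)$ and $\theta_{f}(0,x)=e^{-f(x)}$.

\subsection{Polar coordinates}
For $o\in\inte M$, put $d_{o}:=d(o,\cdot)$ and $U_{o}:=\{d_{o}<\rho(o)\}$. Shortest paths from $o$ to points of $U_{o}$ do not meet $\bm$, so the usual polar coordinates are available on $U_{o}$. For a unit vector $v\in T_{o}M$, let $c(v)$ be the supremum of all $t<\rho(o)$ with $d_{o}(\exp_{o}tv)=t$. The map $(t,v)\mapsto\exp_{o}tv$ is a diffeomorphism from $\{0<t<c(v)\}$ onto a subset of $U_{o}$ of full measure. There we write
\[
d\vol_{g}=J\,dt\,dv,
\]
and we regard $t$, $v$ and $J$ as functions defined almost everywhere on $U_{o}$. For fixed $v$, the function $J/t^{n-1}$ is smooth up to $t=0$, where it equals $1$.

\subsection{The Riccati equation}
Let $\varrho$ be a smooth function with $|\nabla\varrho|=1$ on an open set, and let $\gamma$ be an integral curve of $\nabla\varrho$. A prime denotes the derivative along $\gamma$. Put $h:=-L_{f}\varrho$, and let $\Pi$ be the trace-free part of $\Hess\varrho$ on $(\nabla\varrho)^{\perp}$. Substituting $\tr\Hess\varrho=f'-h$ into $(\tr\Hess\varrho)'=-\ric_{g}(\gamma')-|\Hess\varrho|^{2}$ gives
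\begin{equation}\label{eq:ric1}
h'=\ric^{N}_{f}(\gamma')+|\Pi|^{2}+\frac{h^{2}-2hf'+c_{N}(f')^{2}}{n-1}.
\end{equation}
Equivalently (cf.\ \cite{W}, \cite{Sa2}),
\begin{equation}\label{eq:ric2}
(u^{2}h)'=u^{2}\left(\ric^{N}_{f}(\gamma')+|\Pi|^{2}+\frac{h^{2}+c_{N}(f')^{2}}{n-1}\right).
\end{equation}
Note that $c_{1}=0$, and $c_{N}>0$ for $N<1$.

\subsection{Conformal changes}
When several metrics are involved, we write $\cR(g,f)$ for the symmetric $2$-tensor $\ric^{N}_{f}$, and $H(g,f)$ for $H_{f}$. The tensor $\cR(g,f)$ is unchanged if $g$ is multiplied by a constant, or if a constant is added to $f$. For $\tilde g=e^{2v}g$, we have the standard formulas
\begin{align*}
\ric_{\tilde g}&=\ric_{g}-(n-2)(\Hess v-dv\otimes dv)-\bigl(\tr\Hess v+(n-2)|dv|^{2}\bigr)g,\\
\Hess_{\tilde g}\psi&=\Hess\psi-dv\otimes d\psi-d\psi\otimes dv+g(\nabla v,\nabla\psi)\,g,
\end{align*}
and $\tilde H=e^{-v}(H-(n-1)dv(\nu))$. They yield
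\begin{multline}\label{eq:conformal}
\cR(e^{2v}g,f+(n-2)v)=\cR(g,f)-(L_{f}v)\,g\\
+\frac{N-2}{n-N}\bigl(dv\otimes df+df\otimes dv+(n-2)\,dv\otimes dv\bigr)
\end{multline}
and
\begin{equation}\label{eq:conformalH}
H(e^{2v}g,f+(n-2)v)=e^{-v}\bigl(H(g,f)-dv(\nu)\bigr).
\end{equation}

\section{Laplacian comparisons}\label{sec:lap}
Throughout this section, $N\leq 1$.

\subsection{Basic comparisons}
We first dispose of the constants $\kappa$ and $\lambda$.

\begin{lem}\label{lem:reduction}
Suppose $\ric^{N}_{f}\geq\kappa$ and $H_{f}\geq\lambda$, where $\kappa,\lambda$ satisfy the subharmonic-condition. If $T(A)$ is unbounded for some compact set $A\subset\bm$, then $\kappa\geq 0$ and $\lambda\geq 0$.
\end{lem}

\begin{proof}
Letting $t\to 0$ in the subharmonic-condition gives $\lambda\geq 0$. Since $\tau$ is continuous, there is $x\in A$ with $\tau(x)=\infty$. Assume $\kappa<0$. Then $|\kappa|\int_{0}^{\infty}F_{x}^{2}\leq\lambda$, so $F_{x}^{2}$ is integrable and $\lambda>0$. Put
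\[
\xi:=F_{x}^{2}h_{x},\qquad \Xi(t):=\frac{1}{n-1}\int_{0}^{t}\xi^{2}F_{x}^{-2}\,ds.
\]
Since $\xi(0)\geq\lambda>0$, we have $\Xi(t)>0$ for $t>0$. By \eqref{eq:ric2},
\[
\xi(t)\geq\lambda+\kappa\int_{0}^{t}F_{x}^{2}\,ds+\Xi(t)\geq\Xi(t).
\]
Hence $(-1/\Xi)'\geq F_{x}^{-2}/(n-1)$, so $F_{x}^{-2}$ is integrable as well. This contradicts $F_{x}^{2}+F_{x}^{-2}\geq 2$.
\end{proof}

In the rest of this section, we assume
\begin{equation}\label{eq:nonneg}
\ric^{N}_{f}\geq 0,\qquad H_{f}\geq 0.
\end{equation}

\begin{lem}[\cite{Sa2}]\label{lem:boundary}
For each $x\in\bm$, the function $u^{2}h_{x}$ is non-negative and non-decreasing on $[0,\tau(x))$, and $\theta_{f}(\cdot,x)$ is non-increasing. For every non-negative $\psi\in C^{\infty}_{c}(\inte M)$, we have $\int g(\nabla\rho,\nabla\psi)\,dm_{f}\geq 0$.
\end{lem}

\begin{proof}
The first sentence follows from \eqref{eq:ric2} and $h_{x}(0)\geq 0$. Integration by parts then gives $\int_{0}^{\tau(x)}\theta_{f}\,\partial_{t}\psi\,dt\geq 0$, and we integrate this over $\bm$.
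\end{proof}

For the distance from a point, we need two bounds. The first is due to Wylie \cite{W}. The second involves the weight only at the two ends of the geodesic.

\begin{lem}\label{lem:point}
Let $o\in\inte M$, and let $q=\exp_{o}tv$ with $0<t<c(v)$. Then
\begin{equation}\label{eq:point}
L_{f}d_{o}(q)\leq(n-1)\min\left\{\frac{1}{u(q)^{2}\int_{0}^{t}u(\exp_{o}sv)^{-2}\,ds},\ \frac{u(o)}{u(q)\,J(q)^{1/(n-1)}}\right\}.
\end{equation}
Moreover, every non-negative $\psi\in C^{\infty}_{c}(U_{o}\setminus\{o\})$ satisfies
\begin{equation}\label{eq:pointweak}
\int g(\nabla d_{o},\nabla\psi)\,dm_{f}\geq-\int\psi\,(L_{f}d_{o})^{+}\,dm_{f},
\end{equation}
where $(L_{f}d_{o})^{+}$ is the positive part of the almost everywhere defined function $L_{f}d_{o}$.
\end{lem}

\begin{proof}
Along $s\mapsto\exp_{o}sv$, put $y:=J^{1/(n-1)}/u$ and $h:=-L_{f}d_{o}=-(n-1)y'/y$. By \eqref{eq:ric2},
\[
(u^{2}y')'=-\frac{y}{n-1}\left((u^{2}h)'-\frac{u^{2}h^{2}}{n-1}\right)\leq 0.
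\]
At $s=0$, we have $y=0$ and $u^{2}y'=u(o)$. Therefore
\[
(u^{2}y')(t)\int_{0}^{t}u^{-2}\,ds\leq y(t),\qquad (u^{2}y')(t)\leq u(o),
\]
and this is \eqref{eq:point}. Since $dm_{f}=y^{n-1}\,dt\,dv$, we obtain \eqref{eq:pointweak} by integrating by parts in $t$; the boundary term at $c(v)$ is non-negative.
\end{proof}

\subsection{Equality cases}
Let us say that $M$ \textit{splits} if $\tau\equiv\infty$, the map $(t,x)\mapsto\gamma_{x}(t)$ is an isometry from $[0,\infty)\times_{F}\bm$ onto $M$, and, in the case $N<1$, every $f\circ\gamma_{x}$ is constant.

\begin{lem}[cf.\ \cite{W}, \cite{Sa2}]\label{lem:equality}
If $L_{f}\rho=0$ on $\inte M$ in the sense of distributions, then $M$ splits.
\end{lem}

\begin{proof}
By elliptic regularity, $\rho$ is smooth on $\inte M$, and so $|\nabla\rho|=1$ there. The integral curves of $\nabla\rho$ are geodesics along which $\rho$ increases with unit speed. By completeness, they exist for all positive time. Since $\gamma_{x}$ is such a curve for small $t>0$, we get $\tau\equiv\infty$. Thus $M=[0,\infty)\times\bm$ with $g=dt^{2}+g_{t}$. As $h_{x}\equiv 0$, equation \eqref{eq:ric2} gives $\Pi=0$ and $c_{N}(f')^{2}=0$. Hence $\partial_{t}g_{t}=2\Hess\rho=\frac{2f'}{n-1}g_{t}$, that is, $g_{t}=F_{x}^{2}(t)g_{\bm}$. If $N<1$, then $f'=0$.
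\end{proof}

\subsection{Distributions}
Following \cite{Sa3}, define
\[
\tau_{f}(x):=\int_{0}^{\tau(x)}u(\gamma_{x}(t))^{-2}\,dt\in(0,\infty].
\]

\begin{prop}\label{prop:key}
If $M$ does not split, then $\tau_{f}$ is bounded on every compact subset of $\bm$.
\end{prop}

As in the classical proofs of splitting theorems, we compare $\rho$ with a limit of distance functions from far away points $o$. However, we know nothing about $f$ along the geodesics from $o$ to a given compact set. We will choose $o$ so that most of these geodesics leave $o$ inside a narrow cone. This forces $J$ to be large, and the second bound in \eqref{eq:point} applies.

\begin{proof}
Assume that $\sup_{A}\tau_{f}=\infty$ for a compact set $A\subset\bm$. We show that $M$ splits.

\textit{Step 1. Choice of the centers.} Fix a finite measure $\mu$ on $M$ with positive continuous density such that $C_{0}:=\sup_{x\in A}\int d(x,\cdot)\,d\mu<\infty$. For $x\in A$ and $r\in(0,\tau(x))$, put
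\[
b_{x,r}:=r-d(\gamma_{x}(r),\cdot),\qquad G_{x}(r):=\int_{M}b_{x,r}\,d\mu.
\]
By the triangle inequality, $b_{x,r}\leq\rho$ and $|b_{x,r}|\leq d(x,\cdot)$, and $b_{x,r}$ is non-decreasing and $2$-Lipschitz in $r$. Hence $G_{x}$ is non-decreasing and Lipschitz, and
\begin{equation}\label{eq:total}
\int_{0}^{\tau(x)}G_{x}'(r)\,dr\leq 2C_{0}.
\end{equation}
Let $o=\gamma_{x}(r)$, so that $U_{o}=\{b_{x,r}>0\}$. If $q=\exp_{o}tv$ with $0<t<c(v)$, then the first variation formula gives
\[
\liminf_{s\downarrow 0}\frac{b_{x,r+s}(q)-b_{x,r}(q)}{s}\geq 1+g(v,\gamma_{x}'(r))=\frac12\,|v+\gamma_{x}'(r)|^{2}.
\]
The difference quotients are non-negative on all of $M$. By Fatou's lemma,
\begin{equation}\label{eq:angle}
\int_{U_{o}}|v+\gamma_{x}'(r)|^{2}\,d\mu\leq 2G_{x}'(r)
\end{equation}
whenever $G_{x}'(r)$ exists.

Let $i$ be a positive integer. Since $u^{-2}$ is bounded on $T_{i}(A)$ and $\sup_{A}\tau_{f}=\infty$, there is $x_{i}\in A$ with $\tau(x_{i})>i$ and
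\[
\int_{i}^{\tau(x_{i})}u(\gamma_{x_{i}}(r))^{-2}\,dr>2C_{0}\,i^{4}.
\]
Comparing this with \eqref{eq:total}, we find $r_{i}\in(i,\tau(x_{i}))$ such that
\begin{equation}\label{eq:choice}
G_{x_{i}}'(r_{i})\leq i^{-4}u(o_{i})^{-2},\qquad o_{i}:=\gamma_{x_{i}}(r_{i}).
\end{equation}
Along a subsequence, the $1$-Lipschitz functions $b_{i}:=b_{x_{i},r_{i}}$ converge locally uniformly to a $1$-Lipschitz function $b\leq\rho$, and the points $\gamma_{x_{i}}(1)$ converge to a point $q_{0}$. Since $b_{i}=\rho=1$ at $\gamma_{x_{i}}(1)$, we have $b(q_{0})=\rho(q_{0})=1$.

\textit{Step 2. We have $L_{f}b\geq 0$ on $\{b>0\}$ in the sense of distributions.} Let $\psi\geq 0$ be smooth with compact support $Q\subset\{b>0\}$. For large $i$, we have $Q\subset U_{o_{i}}$ and $d(o_{i},Q)>1$. Let $v_{i}$ and $J_{i}$ refer to the polar coordinates at $o_{i}$. Below, $C$ denotes constants independent of $i$. The function $u$ is bounded above and away from zero on the $1$-neighborhood of $Q$, and this neighborhood contains the last unit segment of every geodesic from $o_{i}$ to $Q$. Thus \eqref{eq:point} gives
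\begin{equation}\label{eq:min}
(L_{f}d_{o_{i}})^{+}\leq C\min\bigl\{1,\ u(o_{i})\,J_{i}^{-1/(n-1)}\bigr\}\qquad\text{a.e.\ on }Q.
\end{equation}
Put
\[
E_{i}:=\bigl\{q\in Q\bigm| |v_{i}(q)+\gamma_{x_{i}}'(r_{i})|\leq(i\,u(o_{i}))^{-1}\bigr\}.
\]
By \eqref{eq:angle}, \eqref{eq:choice} and Chebyshev's inequality, $\mu(Q\setminus E_{i})\leq 2i^{-2}$. On $E_{i}$, the coordinate $v_{i}$ lies in a spherical cap of measure at most $C(i\,u(o_{i}))^{1-n}$, and the radial coordinate lies in an interval of length $\diam Q$. Since $J_{i}^{-1}d\vol_{g}=dt\,dv$, it follows that
\[
\int_{E_{i}}u(o_{i})^{n-1}J_{i}^{-1}\,d\vol_{g}\leq C\,i^{1-n}.
\]
We use the first bound in \eqref{eq:min} on $Q\setminus E_{i}$, and the second one with H\"older's inequality on $E_{i}$. The result is
\[
\int_{Q}(L_{f}d_{o_{i}})^{+}\,dm_{f}\leq C(i^{-2}+i^{-1}).
\]
By \eqref{eq:pointweak}, we conclude
\[
\int b\,L_{f}\psi\,dm_{f}=\lim_{i}\int b_{i}\,L_{f}\psi\,dm_{f}=\lim_{i}\int g(\nabla d_{o_{i}},\nabla\psi)\,dm_{f}\geq 0.
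\]

\textit{Step 3. Conclusion.} By Step 2 and Lemma \ref{lem:boundary}, the non-negative Lipschitz function $\rho-b$ satisfies $L_{f}(\rho-b)\leq 0$ weakly on the open subset $\{b>0\}$ of $\inte M$. The set $\{q\in\inte M\mid b(q)=\rho(q)\}$ is closed in $\inte M$, contains $q_{0}$, and lies in $\{b>0\}$. It is open by the strong maximum principle for weak supersolutions \cite[Theorem 8.19]{GT}. Since $\inte M$ is connected, $b=\rho$ on $\inte M$. Hence $L_{f}\rho=0$ weakly on $\inte M$, and Lemma \ref{lem:equality} applies.
\end{proof}

\section{Volume comparisons}\label{sec:vol}

\subsection{Volume growth rigidity}
For $N<1$, Proposition \ref{prop:key} has the following consequence.

\begin{lem}\label{lem:strict}
Let $N<1$, assume \eqref{eq:nonneg}, and suppose that $M$ does not split. For every compact set $A\subset\bm$, there are $t_{0},c>0$ such that every $x\in A$ with $\tau(x)\geq t_{0}+1$ satisfies $h_{x}(t_{0})\geq c$, and $h_{x}>0$ on $[t_{0},\tau(x))$.
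\end{lem}

\begin{proof}
The sets $Z_{t}:=\{x\in A\mid\tau(x)\geq t+1,\ h_{x}(t)=0\}$, $t>0$, are compact. By Lemma \ref{lem:boundary}, they decrease as $t$ increases. If $x$ belongs to all of them, then $\tau(x)=\infty$ and $h_{x}\equiv 0$. Since $c_{N}>0$, equation \eqref{eq:ric2} then shows that $f\circ\gamma_{x}$ is constant. Thus $\tau_{f}(x)=\infty$, contrary to Proposition \ref{prop:key}. Therefore $Z_{t_{0}}=\emptyset$ for some $t_{0}$, and the continuous function $x\mapsto h_{x}(t_{0})$ has a positive lower bound on the compact set $A\cap\{\tau\geq t_{0}+1\}$. The last assertion follows from Lemma \ref{lem:boundary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By \eqref{eq:gap}, the set $T(A)$ is unbounded, so \eqref{eq:nonneg} holds by Lemma \ref{lem:reduction}. Suppose that $M$ does not split, and take $t_{0},c$ from Lemma \ref{lem:strict}. Let $x\in A$ with $\tau(x)\geq t_{0}+1$. Minimizing the last term of \eqref{eq:ric1} with respect to $f'$ gives Milman's inequality \cite{M}
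\[
h_{x}'\geq\frac{1-c_{N}^{-1}}{n-1}\,h_{x}^{2}=-\frac{h_{x}^{2}}{1-N}.
\]
Hence $1/h_{x}(t)\leq 1/c+(t-t_{0})/(1-N)$ on $[t_{0},\tau(x))$. Integrating $h_{x}=-\partial_{t}\log\theta_{f}$, we get
\[
\theta_{f}(t,x)\leq e^{-f(x)}\left(1+\frac{c\,(t-t_{0})}{1-N}\right)^{N-1}
\]
on this interval. Therefore, for $r\geq t_{0}$,
\[
m_{f}(T_{r}(A))\leq m_{f}(T_{t_{0}+1}(A))+m_{f,\bm}(A)\int_{t_{0}}^{r}\left(1+\frac{c\,(t-t_{0})}{1-N}\right)^{N-1}dt.
\]
The right hand side is $O(V_{N}(r))$, which contradicts \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Again \eqref{eq:nonneg} holds by Lemma \ref{lem:reduction}. Suppose that $M$ does not split. The density of $m_{\beta f}$ in the coordinates $(t,x)$ is $\omega:=u^{-2(1-\sigma)}\theta_{f}$. If $\sigma=0$, then Lemma \ref{lem:boundary} and Proposition \ref{prop:key} give
\[
m_{\beta f}(T(A))\leq m_{f,\bm}(A)\,\sup_{A}\tau_{f}<\infty,
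\]
a contradiction. If $\sigma^{2}<n\,c_{N}$, then $N<1$, and we take $t_{0},c$ from Lemma \ref{lem:strict}. Let $x\in A$ with $\tau(x)\geq t_{0}+1$. By \eqref{eq:ric1}, on $[t_{0},\tau(x))$ we have
\[
\left(\frac{\omega}{h_{x}}\right)'\leq-\frac{n\,h_{x}^{2}-2\sigma h_{x}f'+c_{N}(f')^{2}}{(n-1)\,h_{x}^{2}}\,\omega\leq-c'\omega,\qquad c':=\frac{n-\sigma^{2}/c_{N}}{n-1}>0.
\]
Hence $\int_{t_{0}}^{\tau(x)}\omega\,dt\leq\omega(t_{0},x)/(cc')$, which is bounded independently of $x$. Since $T_{t_{0}+1}(A)$ is bounded, we again obtain $m_{\beta f}(T(A))<\infty$.
\end{proof}

\subsection{Sharpness}
On a Euclidean domain, the weight $f=(n-N)\log\phi$ satisfies $\ric^{N}_{f}=(n-N)\phi^{-1}\Hess\phi$. Thus $\ric^{N}_{f}\geq 0$ in both examples below.

\begin{ex}\label{ex:cone}
Let $N<1$ and $R>0$. Put $M:=\{x\in\R^{n}\mid|x|\geq R\}$ and $f:=(n-N)\log|x|$. Then $H_{f}=(1-N)/R>0$, and $m_{f}(B_{r}(\bm))=R\,V_{N}(r/R)\,m_{f,\bm}(\bm)$. Hence
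\[
\lim_{r\to\infty}\frac{m_{f}(B_{r}(\bm))}{V_{N}(r)}=R^{1-\max\{N,0\}}\,m_{f,\bm}(\bm).
\]
The factor on the right takes every positive value as $R$ varies, and $M$ is not a direct product.
\end{ex}

\begin{ex}\label{ex:one}
Let $N=1$ and $a\in(0,1)$. Put $M:=\{|x|\geq 1\}$ and $f:=(n-1)\log(|x|-a)$. Then $H_{f}=(n-1)a/(1-a)>0$, and
\[
\lim_{r\to\infty}\frac{m_{f}(B_{r}(\bm))}{r}=(1-a)^{n-1}\,m_{f,\bm}(\bm).
\]
The factor on the right takes every value in $(0,1)$. The boundary of $[0,\infty)\times_{F}\bm$ has mean curvature $-(n-1)/(1-a)$, whereas that of $M$ has mean curvature $-(n-1)$. So the two spaces are not isometric.
\end{ex}

\section{Flexibility}\label{sec:flex}
In this section, $N\in(1,n)$, so that $\alpha:=n-N$ lies in $(0,n-1)$. We denote the Euclidean metric by $g_{0}$, and we identify a radial function on $\R^{n}$ with the corresponding function of $|x|$. The letter $C$ denotes constants that depend only on $n$ and $N$.

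\subsection{A local deformation}
The assumption $N>1$ is used only in the next proposition.

\begin{prop}\label{prop:block}
There are smooth radial functions $w_{*},\varphi_{*}$ on $\R^{n}$ that vanish on $\{|x|\geq 1\}$ and satisfy $\cR(e^{2w_{*}}g_{0},\varphi_{*})>0$ on $\{|x|<1\}$. Near the origin, both are affine functions of $|x|^{2}$.
\end{prop}

\begin{proof}
Let $w,\varphi$ be radial functions. Put $s:=\log|x|$, denote $d/ds$ by a dot, and set
\[
p:=1+\dot w,\qquad q:=\dot\varphi,\qquad y:=(n-1)p-q.
\]
We have $e^{2w}g_{0}=dt^{2}+\phi^{2}g_{S^{n-1}}$, where $\phi=e^{s+w}$ and $dt=\phi\,ds$. The radial and tangential eigenvalues of $\cR(e^{2w}g_{0},\varphi)$ with respect to this metric are
\[
-(n-1)\frac{\phi_{tt}}{\phi}+\varphi_{tt}+\frac{\varphi_{t}^{2}}{\alpha},\qquad
-\frac{\phi_{tt}}{\phi}+(n-2)\frac{1-\phi_{t}^{2}}{\phi^{2}}+\frac{\varphi_{t}\phi_{t}}{\phi}.
\]
Here $\phi_{t}=p$, $\phi\phi_{tt}=\dot p$, $\phi\varphi_{t}=q$ and $\phi^{2}\varphi_{tt}=\dot q-pq$. So both eigenvalues are positive if and only if
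\begin{equation}\label{eq:ode}
\dot p<P:=(n-2)(1-p^{2})+pq,\qquad \dot y<Y:=q\left(\frac{q}{\alpha}-p\right).
\end{equation}
We regard $P$ and $Y$ as polynomials in $(p,y)$. Both vanish at the point $O:=(1,n-1)$, which corresponds to constant $w$ and $\varphi$. We construct a curve $(p(s),y(s))$ that leaves $O$, returns to $O$, and satisfies \eqref{eq:ode} in between. Since $\alpha<n-1$, we can fix $\zeta$ with
\[
\max\{\alpha,n-2\}<\zeta<n-1.
\]

\textit{First arc.} For $s\leq 0$, let $p=1$ and $q=\zeta e^{2s}$. Then $P-\dot p=q>0$, and $Y-\dot y=q+q^{2}/\alpha>0$.

\textit{Second arc.} For $0\leq s\leq s_{1}$, let $p=1+ks$ and $q=\zeta p$, so that $y=(n-1-\zeta)p$. Here $k>0$ is a constant. Since $p\geq 1$,
\[
P=n-2+(\zeta-n+2)p^{2}\geq\zeta,\qquad Y=\zeta\left(\frac{\zeta}{\alpha}-1\right)p^{2}\geq\zeta\left(\frac{\zeta}{\alpha}-1\right)>0.
\]
We have $\dot p=k$ and $0<\dot y<k$, so \eqref{eq:ode} holds if $k$ is small, regardless of $s_{1}$. We choose $s_{1}$ so large that $y(s_{1})>n-1$. The arc then ends at $O+(a_{1},a_{2})$ with $a_{1},a_{2}>0$.

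\textit{Third arc.} Put $s_{2}:=s_{1}+1$. For $s_{1}\leq s<s_{2}$, let
\[
(p,y)=O+\xi(s)\,(a_{1},a_{2}),\qquad \xi(s):=\exp\left(\Lambda-\frac{\Lambda}{s_{2}-s}\right),
\]
where $\Lambda>0$. Then $\xi(s_{1})=1$, $0<\xi\leq 1$, and $\dot\xi\leq-\Lambda\xi$. Since $P$ and $Y$ vanish at $O$, we have $|P|,|Y|\leq\Lambda_{0}\,\xi$ on this arc, with $\Lambda_{0}$ independent of $\Lambda$. Hence \eqref{eq:ode} holds if $\Lambda\min\{a_{1},a_{2}\}>\Lambda_{0}$. For $s\geq s_{2}$, let $(p,y)=O$. The curve is smooth at $s_{2}$.

The resulting curve $\Gamma$ is continuous, and it is smooth except for corners at $0$ and $s_{1}$. Near a corner, $\dot\Gamma$ lies in a compact convex subset of the open quadrant $\{\dot p<P,\ \dot y<Y\}$, where $P$ and $Y$ are evaluated at the corner. Replace $\Gamma$ with $\Gamma+\chi(\Gamma_{j}-\Gamma)$, where the $\Gamma_{j}$ are mollifications converging to $\Gamma$, and $\chi$ is a cutoff function with small support that equals $1$ near the corner. The new curve converges uniformly to $\Gamma$, and its velocity is $(1-\chi)\dot\Gamma+\chi\dot\Gamma_{j}+o(1)$. For large $j$, we thus obtain a smooth curve that satisfies \eqref{eq:ode} for all $s<s_{2}$.

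Now define $w:=-\int_{s}^{\infty}(p-1)$ and $\varphi:=-\int_{s}^{\infty}q$. They vanish for $s\geq s_{2}$. Near the origin, $w$ and $\varphi-\zeta|x|^{2}/2$ are constant. Hence $w$ and $\varphi$ are smooth on $\R^{n}$, and $\cR(e^{2w}g_{0},\varphi)=\zeta g_{0}>0$ at the origin. By scale invariance, $w_{*}(x):=w(e^{s_{2}}x)$ and $\varphi_{*}(x):=\varphi(e^{s_{2}}x)$ have the required properties.
\end{proof}

\subsection{The Euclidean model}
Next, we spread the positivity from a ball of small radius $a$ to a ball of fixed radius. Let $\Psi(t):=e^{-1/(4-t)}$ for $t<4$, and $\Psi(t):=0$ for $t\geq 4$. For $r>0$, put
\[
W(r):=-\int_{r}^{\infty}t^{1-n}\,\Psi(t)\,dt.
\]
Then $W=0$ for $r\geq 4$. As a radial function on $\R^{n}$, it satisfies
\begin{equation}\label{eq:W}
W'>0,\qquad \tr\Hess W=r^{1-n}\Psi'(r)<0\qquad\text{for }0<r<4.
\end{equation}
Fix a smooth function $\chi_{0}:[0,\infty)\to[0,1]$ that equals $0$ on $[0,1/4]$ and $1$ on $[1/2,\infty)$. For $a\in(0,1/4]$, put $W_{a}(r):=\chi_{0}(r/a)W(r)$. For $\eta>0$, put
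\begin{equation}\label{eq:profile}
w_{a,\eta}(r):=w_{*}(r/a)+\eta W_{a}(r),\qquad \varphi_{a,\eta}(r):=\varphi_{*}(r/a)+(n-2)\eta W_{a}(r).
\end{equation}
A subset of $\R^{n}$ is \textit{$1$-separated} if its distinct points are at distance at least $1$.

\begin{lem}\label{lem:model}
There is a continuous function $\eta:(0,1/4]\to(0,\infty)$ with $\eta(a)\sup|W_{a}|\leq a$ that has the following property. Let $a\in(0,1/4]$, and let $\cZ\subset\R^{n}$ be $1$-separated with $\dist(0,\cZ)\leq 3$. Put
\[
w(x):=\sum_{z\in\cZ}w_{a,\eta(a)}(|x-z|),\qquad \varphi(x):=\sum_{z\in\cZ}\varphi_{a,\eta(a)}(|x-z|).
\]
Then $\cR(e^{2w}g_{0},\varphi)>0$ at $0$. If moreover $\cZ\subset\{x_{n}\geq 1\}$, then the boundary of the half-space $\{x_{n}\geq 0\}$ satisfies $H(e^{2w}g_{0},\varphi)>0$ at $0$.
\end{lem}

\begin{proof}
For the moment, let $\eta$ be an arbitrary positive number. Put
\[
w_{1}:=\sum_{z}w_{*}(|x-z|/a),\qquad \varphi_{1}:=\sum_{z}\varphi_{*}(|x-z|/a),\qquad v:=\sum_{z}W_{a}(|x-z|).
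\]
Then $w=w_{1}+\eta v$ and $\varphi=\varphi_{1}+(n-2)\eta v$. By \eqref{eq:conformal}, at the point $0$ we have
\[
\cR(e^{2w}g_{0},\varphi)=S_{0}+\eta S_{1}+\eta^{2}S_{2},\qquad S_{0}=\cR(e^{2w_{1}}g_{0},\varphi_{1}).
\]
We may discard the points of $\cZ$ with $|z|>5$. The number of the remaining points is bounded in terms of $n$, and $S_{0},S_{1},S_{2}$ depend continuously on these points and on $a$.

The balls of radius $a$ around the points of $\cZ$ are disjoint. By Proposition \ref{prop:block}, we always have $S_{0}\geq 0$, and $S_{0}>0$ if $\dist(0,\cZ)<a$. If $\dist(0,\cZ)\geq a$, then $w_{1}$ and $\varphi_{1}$ vanish to infinite order at $0$. In this case, $S_{1}=-(\tr\Hess v)(0)\,g_{0}>0$ by \eqref{eq:W}.

We claim that for each $a_{0}\in(0,1/4]$ there is $\eta_{0}>0$ such that $S_{0}+\eta S_{1}+\eta^{2}S_{2}>0$ for all $a\in[a_{0},1/4]$, all $\eta\in(0,\eta_{0}]$, and all $\cZ$ as in the statement. Otherwise, there are counterexamples $(a_{j},\eta_{j},\cZ_{j})$ with $\eta_{j}\to 0$, and we may assume that $(a_{j},\cZ_{j})$ converges. If $S_{0}>0$ for the limit, we have an immediate contradiction. If not, then $S_{1}>0$ for the limit, and for large $j$ the $j$-th tensor is at least $\eta_{j}(S_{1}+\eta_{j}S_{2})>0$. This proves the claim. We now take for $\eta(a)$ any positive continuous function that lies below these locally uniform thresholds and below $a/|W(a/4)|$. Note that $\sup|W_{a}|\leq|W(a/4)|$.

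If $\cZ\subset\{x_{n}\geq 1\}$, then $w_{1}=\varphi_{1}=0$ near $0$. By \eqref{eq:conformalH} and \eqref{eq:W}, at $0$ we have
\[
H(e^{2w}g_{0},\varphi)=-\eta\,e^{-\eta v}\,\partial_{n}v=\eta\,e^{-\eta v}\sum_{z}W'(|z|)\frac{z_{n}}{|z|}>0.\qedhere
\]
\end{proof}

From now on, we write $w_{a}:=w_{a,\eta(a)}$ and $\varphi_{a}:=\varphi_{a,\eta(a)}$. They are smooth functions of $r^{2}$, and depend continuously on $a$ in the $C^{\infty}$ topology. They vanish for $r\geq 4$, and
\begin{equation}\label{eq:size}
|w_{a}|+|\varphi_{a}|\leq C\bigl(a+\mathbf{1}_{\{r<a\}}\bigr).
\end{equation}

\subsection{Deformations along a net}\label{sec:net}
Let $(M,g)$ and $f$ be as in Theorem \ref{thm:flex}. If $\bm=\emptyset$, we put $\rho:=\infty$. By attaching a collar, we regard $M$ as a closed domain in a Riemannian manifold $\hat M$ without boundary, which need not be complete. We extend $f$ smoothly to $\hat M$, and denote the distance and the open balls of $\hat M$ by $\hat d$ and $\hat B$. For $x\in M$ and $R\leq\rho(x)$, the ball $\hat B(x,R)$ lies in $\inte M$, and $\hat d(x,\cdot)=d(x,\cdot)$ on it.

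If $\bm$ is compact and non-empty, fix a compactly supported smooth function $\chi:\hat M\to[0,1]$ that equals $1$ on $\bm$. Otherwise, put $\chi:=0$. This function serves only to obtain (4) in Theorem \ref{thm:flex}. Fix also a continuous function $a:M\to(0,1/4]$, to be specified later.

We call $\delta:M\to(0,10^{-4}]$ a \textit{scale} if $\sqrt{\delta}$ is $1$-Lipschitz with respect to $\hat d$, and if the following hold for every $x\in M$:
\begin{itemize}
\item[(S1)] $\exp_{x}$ is a $2$-bi-Lipschitz diffeomorphism from the ball of radius $20\delta(x)$ in $T_{x}\hat M$ onto $\hat B(x,20\delta(x))$;
\item[(S2)] on $M\cap\hat B(x,20\delta(x))$, we have $|f-f(x)|\leq 1$ and $a(x)/2\leq a\leq 2a(x)$.
\end{itemize}
There is a scale below any given positive continuous function $\delta_{0}$. Indeed, (S1) and (S2) hold as soon as $\delta$ lies below a suitable positive continuous function, and after decreasing $\delta_{0}$ we can take
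\[
\sqrt{\delta(x)}:=\inf_{y\in M}\bigl(\sqrt{\delta_{0}(y)}+\hat d(x,y)\bigr)>0.
\]
The Lipschitz condition and $\delta\leq 10^{-4}$ imply
\begin{equation}\label{eq:slow}
\frac45\leq\frac{\delta(x)}{\delta(y)}\leq\frac54\qquad\text{if }\hat d(x,y)\leq 10\max\{\delta(x),\delta(y)\}.
\end{equation}

A \textit{net} for $\delta$ is a maximal subset $\cZ$ of $\{z\in M\mid\rho(z)\geq\delta(z)\}$ whose distinct points satisfy $\hat d(z,z')\geq(\delta(z)+\delta(z'))/2$. For a scale $\delta$, a net $\cZ$ and a number $s\in[-1,1]$, we define on $M$
\[
w:=\sum_{z\in\cZ}w_{a(z)}\!\left(\frac{\hat d(z,\cdot)}{\delta(z)}\right),\qquad
\varphi:=\sum_{z\in\cZ}\varphi_{a(z)}\!\left(\frac{\hat d(z,\cdot)}{\delta(z)}\right),
\]
and
\[
\tilde g:=e^{2w}g,\qquad \tilde f:=f+\varphi+s\chi.
\]
By \eqref{eq:slow}, the points $z$ whose terms do not vanish on $\hat B(x,\delta(x))$ lie in $\hat B(x,6\delta(x))$, and their mutual distances are at least $4\delta(x)/5$. By (S1), their number is bounded in terms of $n$. In particular, $w$ and $\varphi$ are smooth. Put
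\[
D_{z}:=\hat B(z,a(z)\delta(z)),\qquad D_{z}^{*}:=\hat B(z,\delta(z)/2),\qquad D:=\bigcup_{z\in\cZ}D_{z}.
\]
The balls $D_{z}^{*}$ are pairwise disjoint and lie in $\inte M$. From \eqref{eq:size} and (S2), we get
\begin{equation}\label{eq:pointwise}
|w|+|\varphi|\leq C(a+\mathbf{1}_{D}).
\end{equation}

\begin{lem}\label{lem:curvature}
For every compact set $Q\subset M$ and every $K_{0}\in\R$, there is $\delta_{Q}>0$ such that the following holds for all $\delta$, $\cZ$ and $s$. If $x\in Q$ and $\delta(x)\leq\delta_{Q}$, then $\cR(\tilde g,\tilde f)\geq K_{0}\,\tilde g$ at $x$. If in addition $x\in\bm$, then $H(\tilde g,\tilde f)\geq K_{0}$ at $x$.
\end{lem}

\begin{proof}
Suppose not. Then there are $\delta_{j},\cZ_{j},s_{j}$ and points $x_{j}\in Q$ with $\ell_{j}:=\delta_{j}(x_{j})\to 0$ such that one of the two inequalities, always the same, fails at $x_{j}$. We pass to subsequences freely, and assume $x_{j}\to x$ and $s_{j}\to s$.

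We work in normal coordinates of $\hat M$ at $x_{j}$, dilated by the factor $\ell_{j}^{-1}$. In these coordinates, $\ell_{j}^{-2}g$ converges to $g_{0}$, and $f+s_{j}\chi$ converges to a constant, in $C^{\infty}_{\mathrm{loc}}(\R^{n})$. The domain $M$ converges smoothly to a set $E\ni 0$, which is either $\R^{n}$ or a closed half-space. On bounded parts of $M$, we have $a\to a(x)$ uniformly, and the Lipschitz condition for $\sqrt{\delta_{j}}$ gives $\delta_{j}/\ell_{j}\to 1$ uniformly. The boundedly many points of $\cZ_{j}\cap\hat B(x_{j},6\ell_{j})$ converge to a $1$-separated set $\cZ\subset E$, whose points are at distance at least $1$ from $\partial E$.

Choose $e\in E$ with $|e|\leq 3/2$ whose distance from $\partial E$ is at least $3/2$. For large $j$, the point with coordinates $e$ belongs to $\{\rho\geq\delta_{j}\}$. By the maximality of $\cZ_{j}$, its rescaled distance from $\cZ_{j}$ is at most $1+o(1)$. Hence $\dist(0,\cZ)\leq 5/2$.

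The rescaled squared distance functions from the points of the net converge smoothly to the Euclidean ones. Therefore, near $0$, the pairs $(\ell_{j}^{-2}\tilde g,\tilde f)$ converge smoothly to the pair of Lemma \ref{lem:model} for $a(x)$ and $\cZ$, up to a constant added to the weight. So there is $c>0$ such that $\cR(\tilde g,\tilde f)\geq c\,\ell_{j}^{-2}\tilde g$ at $x_{j}$ for large $j$. If all $x_{j}$ lie on $\bm$, then $0\in\partial E$, and the same lemma gives $H(\tilde g,\tilde f)\geq c\,\ell_{j}^{-1}$ at $x_{j}$, after decreasing $c$. Since $\ell_{j}\to 0$, this is a contradiction.
\end{proof}

\subsection{Distances and measures}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
Fix $o\in M$ and a small number $\epsilon'\in(0,1/4]$. Choose the positive continuous function $a$ of Subsection \ref{sec:net} so that
\begin{equation}\label{eq:a}
a\leq\epsilon'e^{-d(o,\cdot)},\qquad \int_{M}a\,dm_{f}\leq\epsilon'.
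\end{equation}
Apply Lemma \ref{lem:curvature} to the members $Q$ of a locally finite cover of $M$ by compact sets, with $K_{0}=\max_{Q}K$. Take a scale $\delta$ such that $\delta\leq\delta_{Q}$ on each $Q$, and a net $\cZ$ for $\delta$. Then (1) holds for every $s\in[-1,1]$. By \eqref{eq:pointwise}, we have $|w|+|\tilde f-f|\leq C$; in particular, $\tilde g$ is complete.

\textit{The boundary measure.} If $\bm$ is empty or non-compact, let $s=0$. Otherwise, we have $\tilde m_{\tilde f,\bm}=e^{(n-1)w-\varphi-s}\,m_{f,\bm}$, and $|w|+|\varphi|\leq C\epsilon'$ on $\bm$. So (4) holds for some $s$ with $|s|\leq C\epsilon'$, and $|s|\leq 1$ if $\epsilon'$ is small.

\textit{The measure.} By (S1) and (S2),
\[
m_{f}(D_{z})\leq C\,a(z)^{n}\,m_{f}(D_{z}^{*})\leq C\int_{D_{z}^{*}}a\,dm_{f}.
\]
Summing over $z$ gives $m_{f}(D)\leq C\epsilon'$. By \eqref{eq:pointwise} and \eqref{eq:a}, the total variation of $\tilde m_{\tilde f}-m_{f}$ is
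\[
\int_{M}\bigl|e^{nw-\varphi-s\chi}-1\bigr|\,dm_{f}\leq C\epsilon'\bigl(1+m_{f}(M\cap\supp\chi)\bigr).
\]

\textit{The distance.} Let $c$ be a shortest path in $M$, either for $g$ or for $\tilde g$, and let $\mu_{c}$ be its $g$-arclength measure. Since the two metrics are $C$-bi-Lipschitz, the $g$-length of each subarc of $c$ is at most $C$ times the $d$-distance between its end points. Hence $\mu_{c}(B)\leq CR$ for every $d$-ball $B$ of radius $R$. By \eqref{eq:a},
\[
\int a\,d\mu_{c}\leq C\epsilon'\sum_{k=0}^{\infty}(k+1)e^{-k}\leq C\epsilon'.
\]
Also, $\mu_{c}(D_{z})\leq C\,a(z)\delta(z)$ for every $z$. If $c$ meets $D_{z}$ and is not contained in $D_{z}^{*}$, then $\mu_{c}(D_{z}^{*})\geq\delta(z)/4$, and hence
\[
\mu_{c}(D_{z})\leq C\int_{D_{z}^{*}}a\,d\mu_{c}.
\]
There is at most one $z$ with $c\subset D_{z}^{*}$, and for it $\mu_{c}(D_{z})\leq C\epsilon'$. Summing over $z$ gives $\mu_{c}(D)\leq C\epsilon'$. By \eqref{eq:pointwise}, the $g$-length and the $\tilde g$-length of $c$ differ by at most
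\[
\int|e^{w}-1|\,d\mu_{c}\leq C\int(a+\mathbf{1}_{D})\,d\mu_{c}\leq C\epsilon'.
\]
Applying this to shortest paths of both metrics, we obtain $|\tilde d-d|\leq C\epsilon'$.

Neither $C$ nor $\chi$ depends on $\epsilon'$. Thus (2) and (3) hold if $\epsilon'$ is small enough.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Corollary \ref{cor:counter}]
In each case, we apply Theorem \ref{thm:flex} with $K=1$ and $\epsilon=1/2$.

(1) Let $M$ be the standard cylinder $\R\times S^{n-1}$ with a small open ball removed. It has two ends, whereas $[0,\infty)\times\bm$ has one. Choose a compactly supported $f$ such that $\Theta\,m_{f,\bm}(\bm)=2\vol(S^{n-1})$. If $t$ is the coordinate of $\R$, then $\rho-|t|$ is bounded, and hence so is $\tilde\rho-|t|$. By (3) and (4) of Theorem \ref{thm:flex},
\[
\tilde m_{\tilde f}(\{\tilde\rho\leq r\})=2\vol(S^{n-1})\,r+O(1)=\Theta\,\tilde m_{\tilde f,\bm}(\bm)\,r+O(1).
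\]
The weight $\tilde f$ is bounded. Since $\bm$ is compact and $M$ is not, the continuous function $\tilde\tau$ takes the value $\infty$.

(2) Fix a metric $g$ with $\sup\rho\leq 1/2$, and a function $\psi\in C^{\infty}_{c}(\inte M)$ that equals $1$ on a ball $B$. Let $\psi_{0}\geq 0$ be a non-zero smooth function supported in $B$, and put $f:=-k\psi_{0}$. As $k\to\infty$, the integral $\int|\nabla\psi|^{p}\,dm_{f}$ stays constant, while $\int|\psi|^{p}\,dm_{f}\to\infty$. Passing to $(\tilde g,\tilde f)$ multiplies their quotient by at most a constant that depends only on $n$, $N$ and $p$. Moreover, $\sup\tilde\rho\leq 1$.

(3) Start from any complete metric and $f=0$. For the last assertion, take $S^{n}$ with three points removed. It has three ends, so every complete metric on it contains a line, while the product of $\R$ with a connected manifold has at most two ends.
\end{proof}

\end{document}
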